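\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\h}{\mathcal H}
\newcommand{\Cf}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textsc{Proof}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Yang-Mills Holonomy on Compact Surfaces:\\
Topological Invariance and Almost Sure Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen in two ways L\'evy's theorem on the existence and regularity of the Yang-Mills random holonomy on a compact surface.

First, we remove the smooth structure. For a finite measure of area with full support, we define the holonomy modulo gauge transformations along every continuous, locally injective graph of zero area. It has the expected discrete laws, it is continuous in probability without any control of lengths, and its law is invariant under all area-preserving homeomorphisms. The condition of zero area cannot be dropped.

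Second, we determine when continuity in probability can be replaced by almost sure continuity. When the area is smooth, the holonomy has a continuous version on the paths whose velocity has modulus of continuity $\omega$ if and only if $\int_0\sqrt{\omega(t)}\,t^{-1}|\log t|^{-1/4}\,dt$ is finite. This test is the same for all surfaces and all non-trivial compact connected structure groups.
\end{abstract}

\section*{Introduction}

The two-dimensional Yang-Mills measure is usually described by the holonomies that it induces along curves. It was constructed in this form on the plane by Driver \cite{Driver} and by Gross, King and Sengupta \cite{GKS}, and on compact surfaces by Sengupta \cite{Sengupta} and L\'evy \cite{Levy}. This paper studies how much regularity the construction requires, and how regular its result is.

\subsection*{Statement of the problem.}
Let $M$ be a compact surface with a measure of area $\sigma$, and let $G$ be a compact connected Lie group with heat kernel $p_t$. When a graph cuts $M$ into disks $F$, the holonomies along its edges are given the law
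\[
\frac1Z\prod_F p_{\sigma(F)}(h_{\partial F})\,dg .
\]
The main theorem of \cite{Levy}, Theorem 2.9.1, assumes that $\sigma$ is smooth and assembles these laws into one multiplicative process $(H_c)$, indexed by the piecewise smoothly embedded paths. Its law is invariant under area-preserving diffeomorphisms. Moreover, $H_{c_n}\to H_c$ in probability when $c_n\to c$ uniformly, with fixed end points and converging lengths. In \cite{LevyMHF}, L\'evy extends this to rectifiable paths and bi-Lipschitz homeomorphisms, and asks about larger classes of loops.

We consider two questions left open by these results. The formula above involves only the topology of the graph and the areas of its faces. Does the continuous theory need anything more? And on which families of paths is $c\mapsto H_c$ almost surely continuous?

\subsection*{Removing the smooth structure.}
Theorem \ref{main} answers the first question. It constructs the Yang-Mills measure from a topological surface and a finite measure of full support, which may be singular. The holonomy modulo gauge transformations is defined along every continuous, locally injective graph of zero area. This includes all Jordan curves of zero area, whatever their dimension and however much they spiral. On embedded graphs, uniform convergence alone implies convergence in probability. The law is invariant under every area-preserving homeomorphism.

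When $\sigma$ is smooth, the new variables are functions of L\'evy's process, and the bi-Lipschitz assumption can be removed from its invariance property (Corollary \ref{rect}). For a homeomorphism between two given rectifiable graphs, this invariance is visible on the discrete formula, and invariance of this kind is an axiom in Gabriel's work \cite{Gabriel}. The difficulty comes from families of curves that lie in no finite graph.

The proof develops an observation of L\'evy \cite[Lemma 2.5.2]{Levy}: two injective paths crossing a thin tube have close holonomies, because both can be compared with one side of the tube. We cut an arbitrary graph into such crossings by attaching a short transversal path to each edge. We do not treat all continuous paths. Section \ref{sharp} shows that the theorem fails without zero area, without uniform local injectivity, or without the quotient by gauge transformations.

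\subsection*{Almost sure continuity.}
On the flat torus \cite{Chevyrev,CCHS,CS} and on the square \cite{CKM}, the Yang-Mills measure has been realized on spaces of distributional connections whose holonomies are continuous on curves of class $C^{1,\alpha}$. The estimates behind these results lose a small power of the scale. On general surfaces, distributional connections are constructed in \cite{DN,Morse}, and their holonomies are obtained curve by curve from stochastic differential equations.

Theorem \ref{test} gives the exact threshold on every compact surface with a smooth area. The holonomy has a continuous version on the paths of class $C^{1,\omega}$ if and only if
\begin{equation}\label{I}
\int_0^{1/2}\frac{\sqrt{\omega(t)}}{t\,|\log t|^{1/4}}\,dt<\infty .
\end{equation}
For $\omega(t)=|\log t|^{-\beta}$ near $0$, this means $\beta>3/2$. The paths may intersect themselves and their velocity may vanish.

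The logarithm in (\ref{I}) comes from the exponent $3/4$ in the matching theorem of Leighton and Shor \cite{LS}. We use Talagrand's explanation of this exponent by ellipsoids \cite{Tal96}, and our lower bound borrows the idea of stacking triangles under a slope constraint from Shor \cite{Shor}. For the necessity of (\ref{I}), we show that the continuity of the non-Abelian holonomy forces that of a real white noise (Proposition \ref{compare}).

\section{Discrete Yang-Mills measure}

In this section we set up the discrete theory for a general measure of area, and we estimate the holonomy around a small disk.

\subsection{Notations}

Throughout, $M$ is a compact connected oriented topological surface, possibly with boundary. The group $G\neq\{1\}$ is a compact connected Lie group with a biinvariant Riemannian distance $d$. We write $\rho(g)=d(1,g)$, and $p_t$ for the density of Brownian motion at time $t$ with respect to the Haar probability measure.

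We fix disjoint oriented Jordan curves $L_1,\ldots,L_q$, $q\geq0$, each of which is a boundary component or lies in the interior, and conjugacy classes $t_1,\ldots,t_q$. The area $\sigma$ is any finite Borel measure which charges every non-empty open set and vanishes on $\partial M$ and on the $L_i$. A map into $M$ is \emph{negligible} if its image has zero area. We speak of the \emph{smooth case} when $M$ and the $L_i$ are smooth and $\sigma$ has a positive smooth density.

We use freely the Schoenflies theorem and its usual consequences \cite{Epstein,MT}. They allow us to choose a smooth structure, the given one in the smooth case, and a Riemannian metric for which $\partial M$ and the $L_i$ are geodesic. This metric is unrelated to $\sigma$. Let $M^+$ be obtained by attaching a collar to each component of $\partial M$. We extend the metric so that $\partial M^+$ is geodesic, and we extend $\sigma$ by a positive density, smoothly in the smooth case. Thus $M$ lies in the interior of $M^+$.

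A path is \emph{polygonal} if it is negligible and, up to parametrization, piecewise geodesic. If $x$ is not an atom of $\sigma$, Fubini's theorem shows that the segment $[x,y]$ is negligible for Lebesgue-almost every $y$ near $x$. Hence a piecewise geodesic path whose ends are not atoms becomes polygonal after an arbitrarily small displacement of its break points, one being added if there is none.

The letters $C$ and $c$ in estimates denote positive constants which may change from line to line. For a random variable $X\geq0$ and a number $a\geq0$, we write
\[
X\preceq a\quad\mbox{when}\quad P(X>Cua)\leq Ce^{-u^2}\mbox{ for all }u>0 .
\]
This implies $EX\leq Ca$, and a bounded number of such relations can be added.

\subsection{Continuous graphs}

A graph $\Gamma$ is a finite one-dimensional cell complex without isolated vertices. Let $V$ be its set of vertices and $E$ its set of edges, each with an orientation. An edge path $c$ defines a map $h_c:G^E\to G$, with $h_{cc'}=h_{c'}h_c$. The gauge group $G^V$ acts isometrically on $G^E$ by $g_e\mapsto j(v')^{-1}g_ej(v)$, where $e$ goes from $v$ to $v'$. We denote the quotient metric space by $\Cf(\Gamma)$.

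For connected $\Gamma$, this is the space of representations of $\pi_1(\Gamma)$ in $G$ modulo conjugation. So $\Cf(\Gamma)$ is unchanged by subdivision, and a continuous map $u:\Gamma'\to\Gamma$ induces a continuous map $u^*:\Cf(\Gamma)\to\Cf(\Gamma')$. For a circle one finds the space of conjugacy classes, and for a bouquet of circles the space of joint conjugacy classes.

\begin{definition}
A \emph{net} is a continuous, locally injective and negligible map $f$ from a graph $\Gamma$ into the surface. It is \emph{cellular} if it is a homeomorphism onto the $1$-skeleton of a cell decomposition and its image contains the $L_i$.

A sequence of maps $f_n$ on $\Gamma$ converges \emph{regularly} to $f$ if it converges uniformly and each point of $\Gamma$ has a neighbourhood on which $f$ and all the $f_n$ are injective.
\end{definition}

For injective maps, regular convergence is just uniform convergence.

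\begin{lemma}\label{inj}
If $f_n\to f$ regularly and $f$ is injective on a compact set $S\subset\Gamma$, then so is $f_n$ for $n$ large.
\end{lemma}

\pf. Otherwise, along a subsequence, $f_n(x_n)=f_n(y_n)$ with $x_n\neq y_n$ converging in $S$. The two limits have the same image under $f$, so they are equal. This contradicts the injectivity of the $f_n$ near their common value. \qed

The next construction is the classical way of redrawing a graph with polygonal edges; see \cite{MT} and \cite[Section 2.7]{Levy}.

\begin{proposition}\label{approx}
Let $f$ be a continuous locally injective map from $\Gamma$ into the interior of $M^+$, polygonal on a subgraph $\Gamma_0$ which may be empty. Then $f$ is a regular limit of polygonal nets $f_n$ equal to $f$ on $\Gamma_0$. In the smooth case, if the edges of $f$ are rectifiable, one can also require that $f_n=f$ on $V$ and that the length of each edge converges.
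\end{proposition}

\pf. After a subdivision, there are finitely many subgraphs $S$ whose interiors cover $\Gamma$ and on which $f$ is injective. Given $\delta>0$, subdivide further, so that each edge has distinct ends and an image of diameter less than $\delta$, and so that the edges of $\Gamma_0$ are mapped to geodesic segments. Let $B_v$ be the closed ball of radius $r<\delta$ around $f(v)$. We take $r$ so small that, within each $S$, these balls are disjoint and $B_v$ meets only the images of the edges incident to $v$.

For an edge $e$ from $v$ to $v'$, let $\alpha_e$ be the part of $f(e)$ between its last exit from $B_v$ and its next entry into $B_{v'}$. Within each $S$, the $\alpha_e$ are disjoint compact arcs. Take a fine geodesic interpolation of $\alpha_e$, erase its loops, and keep again the part between the last exit and the next entry. Join its ends to $f(v)$ and $f(v')$ by radii. If the interpolations are fine enough, the resulting map is injective on each $S$. It is within $C\delta$ of $f$, and the edges of $\Gamma_0$ are unchanged.

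Injectivity on each $S$ survives a small displacement of the vertices and break points outside $\Gamma_0$, and such a displacement makes the map negligible. In the smooth case it is not needed. Then no length has increased, and lengths converge by lower semicontinuity. \qed

\subsection{Random holonomy along polygonal paths}

Let $f$ be a cellular net, and choose an edge $e_i$ on each $L_i$. Let $\nu$ be the law on $G^E$ under which the other edges are Haar distributed, each $h_{L_i}$ is uniform on $t_i$, and all these variables are independent. It does not depend on the choice of the $e_i$. The discrete Yang-Mills measure is the gauge-invariant probability measure
\begin{equation}\label{discrete}
dP^f=\frac1Z\prod_Fp_{\sigma(F)}(h_{\partial F})\,d\nu .
\end{equation}
In \cite{Levy} one may also condition on elements $x_i\in t_i$. The two measures differ by a random gauge transformation at the base points of the $L_i$ \cite[Section 1.5.3]{Levy}, which has no effect on Theorems \ref{main} and \ref{test}.

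We need the invariance by subdivision \cite[Section 1.6]{Levy}: if one cellular graph refines another, the measure of the first projects onto that of the second, and $Z$ is the same. The proof uses only that the areas of the faces are positive and additive. It therefore applies to polygonal graphs for our $\sigma$.

A finite union of polygonal paths is a finite graph, and it can be made cellular by adding polygonal arcs. As in \cite[Section 2.2]{Levy}, the projective limit of the measures (\ref{discrete}) on $M^+$ then gives a variable $H_c$ for each polygonal path $c$, with
\[
H_{cc'}=H_{c'}H_c,\qquad H_{c^{-1}}=H_c^{-1}.
\]
On a polygonal cellular graph of $M$, the law of these variables is (\ref{discrete}) computed in $M$. Indeed, we can make each collar a single face, and its heat kernel integrates to $1$ against an edge of $\partial M^+$. For a polygonal net $f$, we let $\h_f\in\Cf(\Gamma)$ be the class of $(H_{f(e)})_{e\in E}$.

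\subsection{Holonomy inside a disk}

A \emph{patch} is a closed disk $B$ in the interior of $M^+$ which has a polygonal boundary and contains no $L_i$ entirely. We denote by $P_B$ the law of the polygonal holonomy constructed on the surface $B$, with no conditioning.

\begin{proposition}\label{local}
Let $B$ be a patch.

1. The law of $(H_c)_{c\subset B}$ has a density with respect to $P_B$ which lies between two positive constants.

2. If $l$ is a polygonal Jordan curve bounding a disk $D\subset B$, then $\rho(H_l)\preceq\sqrt{\sigma(D)}$, with a constant which does not depend on $l$.
\end{proposition}

\pf. 1. Fix a polygonal cellular graph $\Gamma_0$ containing $\partial B$, and choose the edges $e_i$ outside $B$. Refine $\Gamma_0$ arbitrarily inside $B$. In (\ref{discrete}), the faces inside $B$ give the density of $P_B$. Integrate the product over the other faces with respect to the $h_{L_i}$ and to the free edges outside $B$. The result is a positive continuous function of the holonomies along the edges of $\Gamma_0$ contained in $B$. It does not depend on the refinement.

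2. By the first part, we may work under $P_B$. The faces outside $D$ can be integrated out one by one, starting from $\partial B$. By invariance under subdivision in $D$, the variable $H_l$ then has density $p_{\sigma(D)}$. The result follows from the bound $p_t(g)\leq Ct^{-\dim G/2}e^{-\rho(g)^2/Ct}$, valid for bounded $t$ \cite{VSC}. \qed

\begin{lemma}\label{tree}
Let $K$ be a negligible embedded finite tree, contained in a small ball of the interior of $M^+$. Every neighbourhood of $K$ contains a patch whose interior contains $K$. The area of this patch can be made arbitrarily small.
\end{lemma}

\pf. View $K$ in the plane through a chart. Its complement in the Riemann sphere is simply connected. The level curves of a Riemann map of this complement bound closed disks which decrease to $K$, and Proposition \ref{approx} lets us replace these curves by polygonal ones. A small enough neighbourhood of $K$ contains no $L_i$, and has area close to $\sigma(K)=0$. \qed

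\section{Random holonomy along continuous graphs}

We now pass from polygonal nets to all nets. The main point is that the holonomies along any regular approximation form a Cauchy sequence, although two terms of the approximation may intersect each other in an uncontrolled way.

\subsection{Existence of the limit}

\begin{proposition}\label{cauchy}
Let $f$ be a net in $M$, and let $f_n$ be polygonal nets in $M^+$ converging regularly to $f$. Then $\h_{f_n}$ converges in probability.
\end{proposition}

\pf. For an edge $e$, let $S_e$ be the union of the edges which meet $e$. Subdivide $\Gamma$ so that it has no loops or multiple edges, so that $f$ and all the $f_n$ are injective on each $S_e$, and so that $f(S_e)$ lies in a small ball.

\emph{Transversal paths.} Around the image of the middle of each edge $e$, take a convex ball which meets $f(S_e)$ only in the image of the interior of $e$. We choose the balls of adjacent edges disjoint. The closed set $f(\Gamma)$ has empty interior. So the ball contains a point $y_e\notin f(\Gamma)$ joined to the centre by a negligible segment. Let $w_e$ be this segment, followed from $y_e$ until it first meets $f(S_e)$, at a point $f(m_e)$.

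For $n$ large, extend $w_e$ by a polygonal path from $f(m_e)$ to $f_n(m_e)$ whose length tends to $0$. Stop at the first point of $f_n(S_e)$ and erase the loops. This gives an injective polygonal path $w_{e,n}$ which meets $f_n(S_e)$ only at its end $f_n(m_{e,n})$. Every proper initial segment of $w_e$ is at positive distance from $f(S_e)$. Hence $w_{e,n}$ differs from $w_e$ only inside a ball around $f(m_e)$ whose radius tends to $0$. As $f$ is injective on $S_e$, we also have $m_{e,n}\to m_e$.

\emph{Disks.} The points $m_e$ cut $\Gamma$ into closed stars $T_v$, one for each vertex. By Lemma \ref{tree}, we can fix patches $B_v$ whose interiors contain the trees $f(T_v)$. Given $\eps>0$, choose a patch $\Delta_v\subset B_v$ of area less than $\eps$, whose interior contains $f(T_v)$ and which contains no point $y_e$. For $e$ incident to $v$, let $z_{v,e}$ be the last point of $w_e$ on $\partial\Delta_v$.

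Let $a^n_{v,e}$ be the path which follows $f_n(e)$ from $f_n(v)$ to $f_n(m_{e,n})$, and then $w_{e,n}$ backwards until $z_{v,e}$. For $n$ large, it is injective and lies in the interior of $\Delta_v$ except for its end. For fixed $v$, these paths meet only at $f_n(v)$.

Select an edge $e(v)$ at each vertex and put $a^n_v=a^n_{v,e(v)}$. For $e\neq e(v)$, the path
\[
\gamma^n_{v,e}=(a^n_v)^{-1}a^n_{v,e}
\]
is a cross-cut of $\Delta_v$, and its ends do not depend on $n$. Fix an arc $\beta_{v,e}$ of $\partial\Delta_v$ with the same ends. The two paths together bound a disk of area less than $\eps$. Proposition \ref{local}, applied in $B_v$, gives
\begin{equation}\label{cross}
E\,d(H_{\gamma^n_{v,e}},H_{\beta_{v,e}})\leq C\sqrt\eps ,
\end{equation}
where $C$ depends neither on $n$ nor on $\eps$. For $e=e(v)$, the same holds with $\beta_{v,e}$ constant.

\emph{Change of gauge.} Let $e$ go from $v$ to $v'$, and let $s_e$ be the part of $w_e$ joining $z_{v,e}$ to $z_{v',e}$. Up to backtracking,
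\[
(a^n_v)^{-1}\,f_n(e)\,a^n_{v'}=\gamma^n_{v,e}\,s_e\,(\gamma^n_{v',e})^{-1}.
\]
The holonomies along the left-hand sides form a gauge transform of $(H_{f_n(e)})_e$. By (\ref{cross}), they are within $C\sqrt\eps$ in mean of the holonomies along the paths $\beta_{v,e}s_e\beta_{v',e}^{-1}$, which do not depend on $n$. Hence $E\,d(\h_{f_n},\h_{f_k})\leq C\sqrt\eps$ for $n$ and $k$ large. \qed

By Proposition \ref{approx}, such a sequence $(f_n)$ exists. Interlacing two of them shows that the limit depends only on $f$. We denote it by $\h_f$.

\subsection{Law of the limit}

\begin{proposition}\label{law}
If $f$ is cellular, the law of $\h_f$ is the image of $P^f$ in $\Cf(\Gamma)$.
\end{proposition}

\pf. Apply Proposition \ref{approx} with $\Gamma_0=f^{-1}(\partial M\cup\bigcup_iL_i)$. For $n$ large, $f_n$ is injective by Lemma \ref{inj}. Its edges cannot cross $\partial M$, so it takes its values in $M$.

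Remove a point $z_F$ from each face $F$ of $f$, and call $M'$ the punctured surface. The map $f:\Gamma\to M'$ is a homotopy equivalence. For $n$ large, $f_n$ is homotopic to it. Remove from $M'$ an open regular neighbourhood of $f_n(\Gamma)$, and let $S$ be a component of what remains. It is a compact surface with non-empty boundary, minus $k$ points, and $H_*(S,\partial S)=0$ by excision. The vanishing of $H_2$ gives $k\geq1$. The vanishing of the Euler characteristic then shows that $S$ is a disk with one puncture.

Thus $f_n$ is cellular, with one face $F_n$ around each $z_F$. The boundaries of $F$ and $F_n$, seen as loops in $\Gamma$, both represent a small circle around $z_F$. They are therefore freely homotopic in $\Gamma$, and $h_{\partial F_n}$ is conjugate to $h_{\partial F}$.

Every compact connected subset of $F$ containing $z_F$ lies in $F_n$ for $n$ large, so $\liminf\sigma(F_n)\geq\sigma(F)$. Both families of areas add up to $\sigma(M)$, whence $\sigma(F_n)\to\sigma(F)$. The density of $P^{f_n}$ with respect to $\nu$ therefore converges uniformly to that of $P^f$. \qed

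\subsection{Summary of the construction}

\begin{theorem}\label{main}
There exists a family of random variables $\h_f\in\Cf(\Gamma)$, indexed by all nets $f:\Gamma\to M$, with the following properties.

1. If $f$ is cellular, the law of $\h_f$ is the image of the discrete measure $P^f$.

2. If nets $f_n$ converge regularly to a net $f$, then $\h_{f_n}\to\h_f$ in probability.

3. If $u:\Gamma'\to\Gamma$ is continuous and locally injective, then $\h_{f\circ u}=u^*\h_f$ almost surely.

\noindent These properties determine the law of the family. Moreover:

4. Let $\varphi:M\to M'$ be a homeomorphism carrying $\sigma$ to $\sigma'$ and the oriented curves $L_i$ to $L'_i$. If $\h'$ is the family on $M'$ with the same classes $t_i$, then $(\h'_{\varphi\circ f})_f$ and $(\h_f)_f$ have the same law.
\end{theorem}

\pf. Property 1 is Proposition \ref{law}. For property 2, choose finitely many compact sets whose interiors cover $\Gamma$ and on which $f$ and all the $f_n$ are injective. By the definition of $\h_{f_n}$ and Lemma \ref{inj}, there is a polygonal net $g_n$, injective on these sets, within $1/n$ of $f_n$, and such that $E\,d(\h_{g_n},\h_{f_n})\leq1/n$. Then $g_n\to f$ regularly, so $\h_{g_n}\to\h_f$.

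In property 3, we can subdivide both graphs so that $u$ maps each edge homeomorphically onto an edge. The identity is then clear for polygonal $f$. It passes to the limit, since $f_n\circ u\to f\circ u$ regularly when $f_n\to f$ regularly.

Finitely many polygonal nets in $M$ factor through one cellular net, so properties 1 and 3 determine their joint law. Every net is a regular limit of polygonal nets in $M$: push it off $\partial M$ by an embedding of $M$ close to the identity, then use Proposition \ref{approx} and Lemma \ref{inj}. Property 2 now gives uniqueness. Finally, the family $(\h'_{\varphi\circ f})_f$ satisfies 1, 2 and 3, which proves 4. \qed

In particular, the law does not depend on the auxiliary smooth structure.

\subsection{Rectifiable paths}

In this paragraph we consider the smooth case. We use the following result, where $\ell$ denotes the length.

\begin{theorem}[L\'evy \cite{LevyMHF}]\label{levy}
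The family $(H_c)$ extends to all rectifiable paths. It is multiplicative and its law is gauge invariant. If $c_n\to c$ uniformly with fixed end points and $\ell(c_n)\to\ell(c)$, then $H_{c_n}\to H_c$ in probability.
\end{theorem}

By the last assertion of Proposition \ref{approx}, if $f$ is a net with rectifiable edges, then $\h_f$ is the class of $(H_{f(e)})_e$. So Theorem \ref{main} extends the gauge-invariant part of L\'evy's process, on the same probability space. It also has a consequence for rectifiable paths which are not locally injective.

\begin{corollary}\label{rect}
Let $\varphi$ be a homeomorphism of $M$ preserving $\sigma$ and each oriented curve $L_i$. If the paths $c_1,\ldots,c_k$ and their images under $\varphi$ are rectifiable, then $(H_{c_i})_i$ and $(H_{\varphi\circ c_i})_i$ have the same law.
\end{corollary}

\pf. Let $X$ be the union of the images of the $c_i$. Give it the distance $d_M(x,y)+d_M(\varphi(x),\varphi(y))$, where $d_M$ is the Riemannian distance. The associated length is $\ell'(c)=\ell(c)+\ell(\varphi\circ c)$. Cut the $c_i$ into pieces with $\ell'<\eps$, and replace each piece by an $\ell'$-shortest path in $X$ with the same ends. Such paths exist by the Arzel\`a-Ascoli theorem.

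They can be chosen so that their union is a finite graph. Suppose that $g_1,\ldots,g_r$ have been chosen, and let $g$ be a candidate for the next one. Follow $g$ until it first meets some $g_j$, then follow $g_j$ to the last point of $g$ lying on $g_j$, and continue along $g$ in the same way. Each $g_j$ is used at most once and the length does not increase. The new path consists of finitely many subarcs of the $g_j$ and finitely many arcs which meet them only at their ends.

We obtain paths $c_i^\eps$ in a finite graph $Y$ such that $Y$ and $\varphi(Y)$ are rectifiable. By Theorem \ref{main}, the holonomies along the edges of $Y$ and of $\varphi(Y)$ have the same law modulo gauge transformations. Both laws are gauge invariant, so they are equal. As $\eps\to0$, we have $c_i^\eps\to c_i$ uniformly and $\ell'(c_i^\eps)\leq\ell'(c_i)$. By lower semicontinuity, both terms of $\ell'$ converge. Theorem \ref{levy} finishes the proof. \qed

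\subsection{Necessity of the hypotheses}\label{sharp}

\begin{proposition}
Let $l$ be a Jordan curve disjoint from $\partial M$ and from the $L_i$. The variables $\h_{l_n}$ converge in probability for every sequence of negligible Jordan curves $l_n$ tending uniformly to $l$ if and only if $\sigma(l)=0$.
\end{proposition}

\pf. Sufficiency is part of Theorem \ref{main}. Suppose that $\sigma(l)>0$. Write $l=S^1\times\{0\}$ inside an annulus $S^1\times(-2,2)$ which avoids $\partial M$ and the $L_i$. Take polygonal Jordan curves $l_n^+\subset S^1\times(0,1)$ and $l_n^-\subset S^1\times(-1,0)$ tending to $l$.

The curves $l_n^\pm$ and $L_i$ cut $M$ into at most $q+3$ pieces. One of them contains $l$, and each of the others contains a component of the complement of $S^1\times[-1,1]$ and the $L_i$. So their areas are bounded below. Using a cellular graph with one face in each piece, we see from (\ref{discrete}) that $(H_{l_n^+},H_{l_n^-})$ has a density on $G^2$ bounded uniformly in $n$. The closed set of conjugate pairs has Haar measure zero. Hence $d(\h_{l_n^+},\h_{l_n^-})$ does not tend to $0$ in probability. \qed

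The other two restrictions are already needed for $G=U(1)$ in the smooth case. Under $P_B$, the holonomy of a polygonal loop is $e^{i\xi}$, where $\xi$ is a centred Gaussian variable whose variance is proportional to the integral of the squared winding number. Insert into a fixed simple loop $N$ turns around a shrinking disk of area $a$, with $N^2a\to\infty$. These nets converge uniformly, but the holonomy is multiplied by a variable which becomes uniform. So the convergence in property 2 has to be regular.

The same computation applies to injective arcs which spiral $N$ times around such a disk before ending at its centre. Thus the $G$-valued holonomy is not continuous for uniform convergence of injective arcs with fixed ends, and the quotient by gauge transformations is needed.

\section{Almost sure continuity}

From now on we are in the smooth case, and $(H_c)$ is the process of Theorem \ref{levy}. We look for the weakest regularity of the paths under which it has a continuous version.

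\subsection{Statement of an integral test}

Let $\omega:\R_+\to\R_+$ be continuous, concave, non-decreasing and not identically zero, with $\omega(0)=0$. Embed $M$ smoothly in a Euclidean space. For $R>0$ and $m,m'\in M$, let $\K_\omega(R,m,m')$ be the set of $C^1$ paths $c:[0,1]\to M$ from $m$ to $m'$ such that
\begin{equation}\label{class}
|\dot c(t)|\leq R,\qquad|\dot c(s)-\dot c(t)|\leq R\,\omega(|s-t|).
\end{equation}
We give it the uniform topology, for which it is compact.

\begin{theorem}\label{test}
1. If $\omega$ satisfies (\ref{I}), then $(H_c)$ has a version which is continuous on every set $\K_\omega(R,m,m')$.

2. Otherwise, for all $m,m'$ and all $R$ large enough, no version of $(H_c)$ is almost surely continuous on $\K_\omega(R,m,m')$.
\end{theorem}

In particular, the convergence in Theorem \ref{levy} cannot be turned into continuity of the sample paths. Setting $t=2^{-s}$ and using the monotonicity of $\omega$, we see that (\ref{I}) is equivalent to
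\begin{equation}\label{S}
\sum_{j\geq0}2^{3j/4}\,\omega(2^{-2^j})^{1/2}<\infty .
\end{equation}

\subsection{Holonomy along graphs of functions}

We work in a smooth chart contained in the interior of a patch $B$. Segments and polygons now refer to this chart. By approximation, Proposition \ref{local} extends to rectifiable paths in the chart. In particular, if a rectifiable Jordan curve $l$ encloses the Euclidean area $a$, then
\begin{equation}\label{tail}
\rho(H_l)\preceq\sqrt a .
\end{equation}

\begin{lemma}\label{envelope}
Let $c_f$ and $c_g$ be the graphs, in some orthonormal coordinates, of two Lipschitz functions on the same interval with the same end values. Then
\[
d(H_{c_f},H_{c_g})\preceq\|f-g\|_1^{1/2}.
\]
\end{lemma}

\pf. Assume $f\neq g$. Subtract from $\min(f,g)$ a small tent function which is positive except at the two ends. The graph of the resulting function forms with each of $c_f$ and $c_g$ a Jordan curve enclosing an area at most $2\|f-g\|_1$. Apply (\ref{tail}) twice. \qed

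The next lemma is a form of the Leighton-Shor bound, as explained in \cite[Section 6]{Tal96}. We prove it in the form that we need.

\begin{lemma}\label{chain}
Let $\F$ be a set of $1$-Lipschitz functions on $[0,1]$ vanishing at both ends, with $0\in\F$ and $\log|\F|\leq2^r$ for an integer $r\geq1$. Let $(Y_f)$ be $G$-valued variables such that $d(Y_f,Y_g)\preceq a\|f-g\|_1^{1/2}$. Then, outside an event of probability at most $Ce^{-u^2}$,
\[
\max_{f\in\F}d(Y_f,Y_0)\leq Ca\,(r^{3/4}+u).
\]
\end{lemma}

\pf. Let $V_l$ be the span of the $2^l$ tent functions over the dyadic intervals of length $2^{-l}$, with the norm $|g|=\|g'\|_2$. On $V_l$ we have $\|g\|_1\leq2^{-l}|g|$. Expanding $f'$ in the Haar basis gives $f=\sum_lf_l$, with $f_l\in V_l$ and $\sum|f_l|^2\leq1$. Let $b_l$ be the smallest of the numbers $1,\frac12,\ldots,2^{-l}$ which is at least $|f_l|$. Then $\sum b_l^2\leq C$.

For $l\leq k$, the ball of radius $b$ in $V_l$ has a $4^{l-k}b$-dense subset with at most $(3\cdot4^{k-l})^{2^l}$ points. Take the union of these subsets over the $l+1$ possible values of $b_l$. Let $A_k$ be the set of sums, over $l\leq k$, of one point from each union. Then
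\[
\log|A_k|\leq\sum_{l\leq k}\big(\log(l+1)+2^l\log(3\cdot4^{k-l})\big)\leq C2^k .
\]
The $L^1$ distance from $f$ to $A_k$ is at most $2^{-k}\sum_{l\geq0}2^{-|k-l|}b_l$. Replace each point of $A_k$ by a nearest point of $\F$, which at most doubles this distance. Put $A_{-1}=\{0\}$ and replace $A_r$ by $\F$. If $\pi_kf$ is a point of $A_k$ nearest to $f$ and $\delta_k=2^k\|f-\pi_kf\|_1$, Young's convolution inequality gives $\sum_k\delta_k^2\leq C$.

By a union bound, outside an event of probability at most $Ce^{-u^2}$, all pairs $(g,g')\in A_{k-1}\times A_k$ with $0\leq k\leq r$ satisfy
\[
d(Y_g,Y_{g'})\leq Ca\,(2^{k/2}+u)\,\|g-g'\|_1^{1/2}.
\]
Summing along the chain $\pi_{-1}f=0,\ldots,\pi_rf=f$, we find
\[
d(Y_f,Y_0)\leq Ca\sum_{k=0}^r(1+u2^{-k/2})(\delta_{k-1}+\delta_k)^{1/2}.
\]
H\"older's inequality with exponents $4$ and $4/3$ gives the result. \qed

\subsection{Construction of a continuous version}

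Let $Q=[-1,1]^2$ be a square in the chart, with centre $o$. For $x,y\in Q$, let $U(x,y)$ be the holonomy along the loop $[o,x][x,y][y,o]$. Moving $y$ to $y'$ changes this loop by two triangles of area at most $C|y-y'|$, and similarly for $x$. By (\ref{tail}),
\[
d(U(x,y),U(x',y'))\preceq(|x-x'|+|y-y'|)^{1/2}.
\]
By Kolmogorov's criterion, $U$ has a version which is H\"older continuous with exponent $1/3$ and a finite random constant $K$. We fix this version and set
\[
U(x_0,\ldots,x_N)=U(x_{N-1},x_N)\cdots U(x_0,x_1).
\]

Fix $R$, on which constants may now depend. For $n\geq1$, put
\[
\eta=2^{-n},\qquad N=2^n,\qquad w=R\,\omega(\eta)+n^{-2},\qquad\theta_n=n^{3/4}w^{1/2}.
\]
A \emph{link} of order $n$ is a polygon $(x_0,\ldots,x_N)$ with vertices in $Q\cap\eta^{12}\Z^2$ such that, with $v=(x_N-x_0)/\eta$,
\[
|v|\leq2R,\qquad\big|\eta^{-2}(x_{k+1}-x_k)-v\big|\leq w\quad\mbox{for }0\leq k<N .
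\]

\begin{lemma}\label{links}
Almost surely, for $n$ large, every link of order $n$ satisfies
\[
d\big(U(x_0,\ldots,x_N),U(x_0,x_N)\big)\leq C\eta\,(\theta_n+\theta_n^2).
\]
\end{lemma}

\pf. The left-hand side is the distance between the holonomies along the link and along its chord.

Suppose first that $|v|>2w$. Each step has a component at least $\eta^2|v|/2$ along $v$, and at most $\eta^2w$ across it. So the link is the graph over its chord of a function $s\mapsto2w\eta\,f\big(s/(\eta|v|)\big)$, where $f$ is $1$-Lipschitz on $[0,1]$ and vanishes at both ends. The area between two links with the same chord is at most $4Rw\eta^2\|f-g\|_1$.

For $n$ large there are fewer than $\exp(4^n)-1$ links. By Lemma \ref{envelope}, we can apply Lemma \ref{chain} to a given chord and its links, with $r=2n$ and $a=\eta\sqrt w$. There are at most $C2^{48n}$ chords. Taking for $u$ a large multiple of $\sqrt n$ and using the Borel-Cantelli lemma, we get the bound $C\eta\theta_n$ for all of them.

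Suppose now that $|v|\leq2w$. Each step has length at most $3w\eta^2$. Pass from the chord to the link by inserting the vertices dyadically. Generation $k$, for $0\leq k<n$, consists of $2^k$ triangles of diameter at most $3w\eta2^{-k}$. There are at most $C2^{72n}$ triangles with vertices in the grid. By (\ref{tail}) and the Borel-Cantelli lemma, for $n$ large, the holonomy around each of them has distance to $1$ at most $C\sqrt n$ times its diameter. The total is at most $Cn^{3/2}w\eta=C\eta\theta_n^2$. \qed

\pf\ \textsl{of Theorem \ref{test}, part 1}. Consider first the paths $c$ in $Q$ which satisfy (\ref{class}) in the chart, with free end points. Let $U_n(c)$ be the value of $U$ on the polygon with vertices $c(k2^{-n})$, $0\leq k\leq2^n$. It is a continuous function of $c$.

To compare $U_n(c)$ with $U_{2n}(c)$, move each point $c(k\eta^2)$ to a nearest point of $Q\cap\eta^{12}\Z^2$. This changes both values by at most $CK\eta^{-2}\eta^4$. For $n$ large, the finer polygon is now a succession of $N$ links, and the coarser one is the succession of their chords. By Lemma \ref{links},
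\[
\sup_c\,d(U_n(c),U_{2n}(c))\leq C(\theta_n+\theta_n^2)+CK4^{-n}.
\]
By (\ref{S}), the right-hand side is summable along $n=2^j$. So, almost surely, $U_{2^j}$ converges uniformly to a continuous function $U_\infty$. By Theorem \ref{levy}, for each $c$,
\begin{equation}\label{radial}
H_c=H_{[o,c(1)]}\,U_\infty(c)\,H_{[o,c(0)]}^{-1}\quad\mbox{a.s.}
\end{equation}

Now let $c_0\in\K_\omega(R,m,m')$. Choose times $0=s_0<\cdots<s_k=1$ such that each piece of $c_0$ lies in the interior of a square as above, in some chart of $M^+$. For $c$ near $c_0$, let $\kappa_i$ be the short geodesic from $c_0(s_i)$ to $c(s_i)$. Up to backtracking, $c$ is the product of the paths $\kappa_i\,c_{|[s_i,s_{i+1}]}\,\kappa_{i+1}^{-1}$, whose ends do not depend on $c$.

The three parts of such a path depend continuously on $c$. They satisfy (\ref{class}) in the chart with a larger constant, because $t\leq C\omega(t)$ on $[0,1]$. When we multiply the identities (\ref{radial}) for these three parts, the factors attached to the moving ends cancel. This gives a continuous version near $c_0$.

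By separability, two continuous versions agree almost surely on their common domain. By compactness, we obtain a continuous version on $\K_\omega(R,m,m')$, and then one version for all integers $R$. For each pair $(m,m')$, we set it equal to $1$ on the exceptional event. \qed

\subsection{Comparison with the white noise}

Choose a chart inside $M$ and inside a patch $B$, in which $\sigma$ is a constant multiple of the Lebesgue measure. We arrange that it contains $J\times[-1,1]$, with $J=[-1,2]$. Let $\F$ be a set of Lipschitz functions from $J$ to $[-\frac12,\frac12]$, vanishing at both ends, which is compact for the uniform norm. Let $c_f$ be the graph of $f$, and put
\[
D_f=\{(x,y):x\in J,\ -1\leq y\leq f(x)\},\qquad\delta(f,g)=\|f-g\|_1^{1/2}.
\]
We write $B_\delta(f,\eps)$ for the open balls of $\delta$. Let $W$ be a real white noise of intensity $\sigma$.

\begin{proposition}\label{compare}
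The following are equivalent.

(a) The process $(H_{c_f})_{f\in\F}$ has a continuous version.

(b) The process $(W(D_f))_{f\in\F}$ has a continuous version.

(c) There is a probability measure $\mu$ on $\F$ such that
\[
\lim_{r\to0}\,\sup_{f\in\F}\int_0^r\sqrt{-\log\mu(B_\delta(f,\eps))}\,d\eps=0 .
\]
\end{proposition}

\pf. We use the majorizing measure theorem of Fernique and Talagrand \cite{Tal87}, \cite[Chapters 11 and 12]{LT}. It says two things about a compact metric space $(\F,\delta)$. If a centred Gaussian process whose increments have standard deviation $\delta$ has a continuous version, then (c) holds. If (c) holds, every real process with $|X_f-X_g|\preceq\delta(f,g)$ has a continuous version. The first fact shows that (b) implies (c). The second, together with Lemma \ref{envelope} and an embedding of $G$ in a Euclidean space, shows that (c) implies (a).

Assume (a). Fix a countable dense set $\F_0\subset\F$. For a process which is continuous in probability, having a continuous version means being almost surely uniformly continuous on $\F_0$. By Proposition \ref{local}, we may therefore work under $P_B$. We may also replace $c_f$ by the loop $\partial D_f$ based at $(-1,-1)$, which differs from it by fixed paths.

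We now use the representation of Driver \cite{Driver} and of Gross, King and Sengupta \cite{GKS}. Let $(X_a)$ be an orthonormal basis of the Lie algebra and $(W^a)$ independent white noises. Set $\beta^f_x=\sum_aW^a(D_f\cap([-1,x]\times\R))X_a$. Then, under $P_B$, the family $(H_{\partial D_f})$ has the law of $(Y^f_2)$, where
\[
dY^f_x=(\circ\,d\beta^f_x)\,Y^f_x,\qquad Y^f_{-1}=1 .
\]
Let us recall why. By continuity in probability, it is enough to consider finitely many piecewise linear functions. Cut $J$ into intervals on which they are ordered. On such an interval, let $Y$ and $Y'$ be the transports along two consecutive graphs. Then $Y^{-1}Y'$ is driven by $\int{\rm Ad}(Y^{-1})\,d(\beta'-\beta)$. So it is independent of the noise below the lower graph, and its density is the heat kernel at the area between the graphs. This is the discrete law, in the gauge where the base and the vertical segments carry the identity.

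Let $\pi$ be a non-trivial irreducible unitary representation, with $\sum_a\pi(X_a)^2=-\kappa$. We can choose $X_1$ and a unit vector $\xi$ so that $\pi(X_1)\xi=i\lambda\xi$ with $\lambda\neq0$. Iterating the It\^o form of the equation gives the expansion, convergent in $L^2$,
\[
\pi(Y_2^f)=e^{-\kappa\sigma(D_f)/2}\sum_{k\geq0}\int_{x_1<\cdots<x_k}\pi(d\beta^f_{x_k})\cdots\pi(d\beta^f_{x_1}).
\]
Fix $\alpha\in(0,1)$ and write $W^1=\alpha W+\sqrt{1-\alpha^2}\,W'$, with $W'$ an independent white noise. Conditioning on $W$ removes every iterated integral in which another noise appears. What remains is an exponential martingale:
\[
E\big[\langle\xi,\pi(Y_2^f)\xi\rangle\,\big|\,W\big]
=\exp\Big(i\lambda\alpha W(D_f)-\tfrac12(\kappa-\lambda^2\alpha^2)\sigma(D_f)\Big).
\]

The modulus of continuity on $\F_0$ of the left-hand side is at most the conditional expectation of that of $\pi(Y_2^f)$. It tends to $0$ almost surely, by dominated convergence. Hence $f\mapsto e^{i\lambda\alpha W(D_f)}$ is almost surely uniformly continuous on $\F_0$. By Fubini's theorem, almost surely, this holds for almost every $\alpha$.

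On this event, let $f_n,g_n\in\F_0$ satisfy $\delta(f_n,g_n)\to0$, and set $s_n=\lambda(W(D_{f_n})-W(D_{g_n}))$. Then $\int_0^1\cos(\alpha s_n)\,d\alpha\to1$, which forces $s_n\to0$. This proves (b). \qed

\subsection{Necessity of the integral condition}

Let $\F_\omega$ be the set of $C^1$ functions on $\R$ which vanish outside $J$ and satisfy $|f'(s)-f'(t)|\leq\eps_0\,\omega(|s-t|)$. We take $\eps_0>0$ so small that these functions are bounded by $1/2$.

\begin{lemma}\label{lower}
If the series (\ref{S}) diverges, then for every probability measure $\mu$ on $\F_\omega$ there is $f\in\F_\omega$ such that
\[
\int_0^\infty\sqrt{-\log\mu(B_\delta(f,\eps))}\,d\eps=\infty .
\]
\end{lemma}

\pf. We construct a random $f$. The statement is invariant under scaling of the functions, so it is enough that $f'$ has modulus $C\omega$. For $j\geq0$, put
\[
\tau_j=16^{-2^{j+2}},\qquad b_j=\omega(\tau_{j+1})-\omega(\tau_{j+2}),\qquad a_j=2^{-j/2}b_j .
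\]
Since $\omega(\tau_{j+1})^{1/2}\leq\sum_{i\geq j}b_i^{1/2}$, the divergence of (\ref{S}) gives
\begin{equation}\label{div}
\sum_j2^ja_j^{1/2}=\sum_j2^{3j/4}b_j^{1/2}=\infty .
\end{equation}
We ignore the indices for which $b_j=0$.

\emph{Construction.} The intervals of level $k$ are the $16^k$ equal subintervals of $[0,1]$. Let $\Lambda_I$ be the tent function over such an interval, with slopes $\pm1$, and let the $\eps_I$ be independent fair signs. For each $j$, start from $u_{j,2^j}=0$ and set, for $2^j<k\leq2^{j+1}$,
\[
u_{j,k}=u_{j,k-1}+a_j\sum_I\eps_I\Lambda_I .
\]
The sum runs over the \emph{active} intervals of level $k$, namely those on which the constant slope of $u_{j,k-1}$ is at most $2b_j$ in absolute value. By orthogonality, $\int|u_{j,k-1}'|^2\leq2^ja_j^2=b_j^2$. So at least three quarters of the intervals are active.

The last function $u_j=u_{j,2^{j+1}}$ is $3b_j$-Lipschitz. Let $\widetilde u_j$ be its convolution with a fixed smooth probability density, rescaled to have support in $[-\tau_j,\tau_j]$. Put $f=\sum_j\widetilde u_j$.

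The modulus of continuity of $\widetilde u_j'$ at $t$ is at most $Cb_j\min(1,t/\tau_j)$. The $b_j$ with $\tau_{j+1}\leq t$ add up to at most $\omega(t)$. If $\tau_{j+1}>t$, then concavity and the identity $\tau_{j+1}=\tau_j^2$ give
\[
\frac{b_jt}{\tau_j}\leq\tau_j\,\frac{t}{\tau_{j+1}}\,\omega(\tau_{j+1})\leq\tau_j\,\omega(t).
\]
Hence $f'$ has modulus $C\omega$, with $C$ deterministic.

\emph{Small balls.} Fix a function $g$ and a level $k$ with $2^j<k\leq2^{j+1}$. Condition on the signs of all levels except $k,k+1,\ldots,2^{j+1}$. Then
\[
f=f_0+a_j\sum_I\eps_I\Lambda_I+r,
\]
where $f_0$ and the active intervals $I$ of level $k$ are known. The remainder $r$ comes from the levels $k+1,\ldots,2^{j+1}$ and from the convolution, so
\[
|r|\leq\frac{a_j16^{-k}}{30}+3b_j\tau_j\leq\frac{a_j16^{-k}}{20}.
\]
We have $\int\Lambda_I=|I|^2/4$. Thus, whenever $\eps_I\int_I(f_0-g)\geq0$, we get $\int_I|f-g|\geq a_j|I|^2/5$. These events are independent and have probability at least $1/2$. By Hoeffding's inequality, at least $16^k/4$ of them occur, except with probability at most $e^{-c16^k}$. With $r_k=(a_j16^{-k}/20)^{1/2}$, we have shown that
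\[
P(\delta(f,g)<r_k)\leq e^{-c16^k}.
\]

\emph{Conclusion.} Integrating in $g$ gives $E\,\mu(B_\delta(f,r_k))\leq e^{-c16^k}$. By Markov's inequality and the Borel-Cantelli lemma, almost surely $\mu(B_\delta(f,r_k))\leq e^{-c16^k/2}$ for all $k$ beyond some $k_0$. A sum of distinct powers of $4$ is at most $4/3$ times their supremum, so
\[
\sqrt{-\log\mu(B_\delta(f,\eps))}\geq c\sum_{k\geq k_0}4^k\,{\bf1}_{\eps\leq r_k}.
\]
The integral of the right-hand side is $c\sum_{k\geq k_0}4^kr_k$. The $2^j$ levels associated with $j$ each contribute a constant times $a_j^{1/2}$. The sum is infinite by (\ref{div}). \qed

\pf\ \textsl{of Theorem \ref{test}, part 2}. Choose a smooth path from $m$ to $m'$ which, during some interval of time, runs along $J\times\{0\}$ at constant speed. Replace this part by $c_f$, with $f\in\F_\omega$. For $R$ large, this defines a continuous map from $\F_\omega$ into $\K_\omega(R,m,m')$. The holonomy along the new path is $H_{c_f}$ multiplied on both sides by variables which do not depend on $f$.

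A continuous version on $\K_\omega(R,m,m')$ would therefore give condition (a) of Proposition \ref{compare} for $\F_\omega$, and hence condition (c). The integrand in (c) is non-increasing and vanishes beyond the diameter of $\F_\omega$. So (c) contradicts Lemma \ref{lower}. \qed

\begin{thebibliography}{99}

\bibitem{CCHS} A. Chandra, I. Chevyrev, M. Hairer and H. Shen. Langevin dynamic for the 2D Yang-Mills measure. \emph{Publ. Math. IH\'ES} 136 (2022), 1--147.

\bibitem{Chevyrev} I. Chevyrev. Yang-Mills measure on the two-dimensional torus as a random distribution. \emph{Comm. Math. Phys.} 372 (2019), 1027--1058.

\bibitem{CKM} I. Chevyrev, T. Klose and A. Mohamed. A PDE approach to the 2D Yang-Mills measure. arXiv:2607.22236.

\bibitem{CS} I. Chevyrev and H. Shen. Invariant measure and universality of the 2D Yang-Mills Langevin dynamic. arXiv:2302.12160.

\bibitem{Morse} R. Chhaibi, N. V. Dang, Y. Guedes Bonthonneau, G. Rivi\`ere and T. D. T\^o. The Yang-Mills measure on surfaces via Morse theory. arXiv:2607.24640.

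\bibitem{DN} N. V. Dang and E. Nohra. The Yang-Mills measure on compact surfaces as a universal scaling limit of lattice gauge models. arXiv:2602.08591.

\bibitem{Driver} B. K. Driver. YM$_2$: continuum expectations, lattice convergence, and lassos. \emph{Comm. Math. Phys.} 123 (1989), 575--616.

\bibitem{Epstein} D. B. A. Epstein. Curves on 2-manifolds and isotopies. \emph{Acta Math.} 115 (1966), 83--107.

\bibitem{Gabriel} F. Gabriel. Planar Markovian holonomy fields. arXiv:1501.05077.

\bibitem{GKS} L. Gross, C. King and A. Sengupta. Two-dimensional Yang-Mills theory via stochastic differential equations. \emph{Ann. Physics} 194 (1989), 65--112.

\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LS} T. Leighton and P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} 9 (1989), 161--187.

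\bibitem{Levy} T. L\'evy. Yang-Mills measure on compact surfaces. \emph{Mem. Amer. Math. Soc.} 166 (2003), no. 790. Numbering refers to arXiv:math/0101239.

\bibitem{LevyMHF} T. L\'evy. Two-dimensional Markovian holonomy fields. \emph{Ast\'erisque} 329 (2010).

\bibitem{MT} B. Mohar and C. Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{Sengupta} A. Sengupta. Gauge theory on compact surfaces. \emph{Mem. Amer. Math. Soc.} 126 (1997), no. 600.

\bibitem{Shor} P. W. Shor. The average-case analysis of some on-line algorithms for bin packing. \emph{Combinatorica} 6 (1986), 179--200.

\bibitem{Tal87} M. Talagrand. Regularity of Gaussian processes. \emph{Acta Math.} 159 (1987), 99--149.

\bibitem{Tal96} M. Talagrand. Majorizing measures: the generic chaining. \emph{Ann. Probab.} 24 (1996), 1049--1103.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon. \emph{Analysis and Geometry on Groups}. Cambridge University Press, 1992.

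\end{thebibliography}

\end{document}
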